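\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ar}{area}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\df}{def}

\title{On the volume of convolution bodies in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $\delta$-convolution body of a convex body $K\subset\R^n$ consists of the translations after which $K$ overlaps itself in at least a fraction $\delta$ of its volume. Haddad proved that in the plane its volume is never maximized by ellipses, and asked for the maximizers.
We show that in high dimensions there is a sharp transition. For $\delta=d^n$, with $d\in(0,1)$ fixed and $n$ large, ellipsoids are the only maximizers if $d>1/\sqrt2$, and they miss the maximum by an exponential factor if $d<1/\sqrt2$.
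The first statement is a case of a pointwise form of the Riesz rearrangement inequality for pairs of convex bodies. We also find the exponential order of the maximum for every $d$.
\end{abstract}
\maketitle

\section{Introduction}

The covariogram of a convex body $K\subset\R^n$ is $g_K(x)=|K\cap(K+x)|$, where $|\cdot|$ stands for volume. Its superlevel sets
\[C_\delta K=\{x\in\R^n: g_K(x)\geq\delta|K|\},\qquad 0<\delta<1,\]
are the convolution bodies of $K$. The ratio $|C_\delta K|/|K|$ is an affine invariant. We write $\B$ for the Euclidean unit ball, $\omega_n$ for its volume, and $B_K$ for the centered ball with the volume of $K$.

Two classical inequalities describe the largest value of this ratio at the endpoints. As $\delta\to1$, a rescaling of $C_\delta K$ tends to the polar projection body \cite{Schm}, whose volume is largest for ellipsoids by Petty's inequality. As $\delta\to0$ one obtains $K-K$, whose volume is largest for simplices by the Rogers--Shephard inequality (see \cite{Schn} for both). In between, the Riesz rearrangement inequality gives
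\begin{equation}\label{eq_average}
\int_t^1|C_\delta K|\,d\delta\leq\int_t^1|C_\delta B_K|\,d\delta,\qquad 0<t<1;
\end{equation}
see \cite{Ki,Ha}. For a single $\delta$, the usual upper bound combines an inclusion of Schmuckenschl\"ager \cite{Schm} with Petty's inequality. It has been applied to packings in \cite{Schi}, but for fixed $\delta$ it exceeds $|C_\delta B_K|$ by a factor exponential in $n$. The Brunn--Minkowski type inequalities of \cite{AJV,MG} are lower bounds.

Haddad \cite{Ha} proved that the integral cannot be removed from \eqref{eq_average} in the plane, for any $\delta$, even for symmetric bodies close to the disc. His paper raises the following problem.

\begin{question}\label{q_main}
For which $n$ and $\delta$ does $|C_\delta K|\leq|C_\delta B_K|$ hold for all convex bodies, or for all symmetric ones? Which bodies maximize $|C_\delta K|/|K|$?
\end{question}

In high dimensions $C_\delta B_K$ has radius comparable to that of $B_K$ when $\delta$ is exponentially small. On this scale we locate the exact threshold.

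\begin{theorem}\label{res_threshold}
\begin{enumerate}
\item[(a)] Let $1/\sqrt2<d_0\leq d_1<1$. There is $n_0$ such that for $n\geq n_0$, $d_0^n\leq\delta\leq d_1^n$ and every convex body $K\subset\R^n$,
\[|C_\delta K|\leq|C_\delta B_K|,\]
with equality only for ellipsoids.
\item[(b)] Let $0<d<1/\sqrt2$. There is $\varepsilon>0$ such that, for all large $n$, some symmetric convex body $K\subset\R^n$ has $|C_{d^n}K|\geq(1+\varepsilon)^n|C_{d^n}B_K|$.
\end{enumerate}
\end{theorem}

The radius of $C_{d^n}\B$ tends to $s=2\sqrt{1-d^2}$, so $d>1/\sqrt2$ means that the triangle with sides $1,1,s$ is acute. In this form part (a) extends to two different bodies. If $|K_i|=|r_i\B|$ for $i=1,2$, put
\[\mathcal A(K_1,K_2)=\inf\sum_{i=1}^2\frac{|K_i\,\triangle\,(a_i+r_i\mathcal E)|}{|K_i|},\]
where $a_i\in\R^n$ and $\mathcal E$ runs over the ellipsoids of volume $\omega_n$. This number vanishes only for pairs of homothetic ellipsoids.

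\begin{theorem}\label{res_pointwise}
Let $\mathcal T$ be a compact set of triples $(r_1,r_2,r_3)$ that are side lengths of acute triangles. There are $n_0$ and $c>0$, depending only on $\mathcal T$, with the following property. Let $n\geq n_0$ and $(r_1,r_2,r_3)\in\mathcal T$, and let $\lambda$ be the value of $\one_{r_1\B}*\one_{r_2\B}$ on the sphere of radius $r_3$. Then all convex bodies $K_1,K_2\subset\R^n$ with $|K_i|=|r_i\B|$ satisfy
\[\big|\{\one_{K_1}*\one_{K_2}\geq\lambda\}\big|\leq\big(1-c\,\mathcal A(K_1,K_2)^2\big)\,|r_3\B|.\]
\end{theorem}

In terms of symmetric decreasing rearrangements, this says that
\[(\one_{K_1}*\one_{K_2})^*(z)\leq(\one_{K_1^*}*\one_{K_2^*})(z)\qquad\text{for }|z|=r_3.\]
The Riesz inequality gives this only after integration over centered balls. Convexity cannot be dropped. If $r_3>r_2$, a small hole at the center of $r_1\B$ leaves the level set unchanged, and the volume saved can be used to increase the outer radius.

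Below the threshold we determine the maximum up to a subexponential factor.

\begin{theorem}\label{res_rate}
For $d\in(0,1)$,
\[\lim_{n\to\infty}\ \sup_{K\subset\R^n}\left(\frac{|C_{d^n}K|}{|K|}\right)^{1/n}=
\begin{cases}4(1-d),& d\leq1/2,\\ 1/d,&1/2\leq d\leq1/\sqrt2,\\ 2\sqrt{1-d^2},& d\geq1/\sqrt2.\end{cases}\]
The three values are attained by simplices, by products of a simplex and a ball, and by balls, respectively.
\end{theorem}

Theorem \ref{res_threshold} does not reach the levels $\delta=e^{-o(n)}$. There we prove only that ellipsoids are optimal up to a factor $1+o(1)$.

\begin{proposition}\label{res_large_delta}
There is an absolute constant $C$ such that for $n\geq7$, $e^{-n/8}\leq\delta<1$ and every convex body $K\subset\R^n$,
\[|C_\delta K|\leq\Big(1+C\,\frac{1+\log(1/\delta)}n\Big)|C_\delta B_K|.\]
\end{proposition}

Our method does not identify the exact maximizers for $d\leq1/\sqrt2$, and it gives no useful value of $n_0$. It also leaves the following open.

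\begin{question}
Are ellipsoids the maximizers for all $\delta\in[d_0^n,1)$, when $d_0>1/\sqrt2$ and $n$ is large?
\end{question}

The proof of Theorem \ref{res_pointwise} draws on several known ideas. The link between the Riesz inequality in high dimensions and the sharp Young inequality goes back to Brascamp and Lieb \cite{BL}. Expansions in spherical harmonics, combined with a symmetrization flow, were used by Christ \cite{Ch} for the stability of the Riesz inequality in a fixed dimension. Cutting a perturbation at several heights to get dimension-free constants follows \cite{DEFFL}. The heat flow argument for entropy is that of \cite{CC,CL}, and the use of a Poincar\'e inequality to make such arguments quantitative is in the spirit of \cite{JB,BN}. A related loss of symmetry in the plane is studied in \cite{Ll}.

The paper is arranged as follows. Sections \ref{sec_notation} and \ref{sec_preliminary} contain the notation and the computations for balls. Section \ref{sec_local} proves Theorem \ref{res_pointwise} in a neighborhood of the ellipsoids whose size does not depend on $n$. Section \ref{sec_global} shows that there are no competitors outside that neighborhood. The remaining results are proved in Section \ref{sec_limit}.

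\section{Notation}\label{sec_notation}

Until the end of Section \ref{sec_global} we keep the setting of Theorem \ref{res_pointwise}, and $n$ is large. Positive constants $C,c$ depend only on $\mathcal T$ and may change between occurrences. All asymptotic statements are uniform in $r=(r_1,r_2,r_3)\in\mathcal T$.

Let $\ar(r)$ be the area of the triangle and $\alpha_i$ the angle opposite to $r_i$. Fix unit vectors $v_i\in\R^2$ with $r_1v_1+r_2v_2=r_3v_3$. For $\{i,j,k\}=\{1,2,3\}$ put
\[p_i=\frac{\partial\log\ar(r)}{\partial\log r_i}=\frac{\cos\alpha_i}{\sin\alpha_j\sin\alpha_k}=1-\cot\alpha_j\cot\alpha_k,\qquad \tilde p_i=p_i+\frac{2-3p_i}n,\]
and $\kappa=1-p_3$. We have $\sum p_i=\sum\tilde p_i=2$. Since the triangle is acute, $c\leq p_i,\tilde p_i\leq1-c$.

We use the radial coordinates $t_i(x)=n\log(|x|/r_i)$ and the sets
\[B_i(\eta)=\{t_i\leq\eta\},\qquad B_i=B_i(0)=r_i\B,\qquad S_i(\eta)=\{|t_i|\leq\eta\}.\]
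Write $|A|_i=|A|/|B_i|$. In polar coordinates $dx/|B_i|=e^{t_i}dt_i\,d\sigma$, where $\sigma$ is the uniform probability on $S^{n-1}$. The norm of $L^2(\sigma)$ is $\|\cdot\|$, and $\pi_k$ is the projection onto spherical harmonics of degree $k$. Norms of matrices and tensors are Hilbert--Schmidt norms.

Let $\Gamma(t)$ be the value of $\one_{B_1}*\one_{B_2}$ where $t_3=t$. It is non-increasing, and $\lambda=\Gamma(0)$. Put
\[F=\one_{K_1}*\one_{K_2},\qquad K_3=\{F\geq\lambda\},\qquad \mathcal R_\lambda(K_1,K_2)=\int(F-\lambda)_+ .\]
The function $F$ is log-concave, so $K_3$ is convex. The Riesz inequality \cite[Theorem 3.7]{LL} states that
\[T(A_1,A_2,A_3)=\int_{A_3}\one_{A_1}*\one_{A_2}\]
does not decrease when each $A_i$ is replaced by the centered ball of the same volume. Since $\mathcal R_\lambda=\sup_A(T(K_1,K_2,A)-\lambda|A|)$, it gives $\mathcal R_\lambda(K_1,K_2)\leq\mathcal R_\lambda(B_1,B_2)$ at every level.

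Finally, we measure the distance to ellipsoids by
\begin{equation}\label{eq_D}
D(K_1,K_2)=\inf\sum_{i=1}^2\frac1{|B_i|}\int_{(AK_i+a_i)\triangle B_i}\min\{|t_i(x)|,1\}\,dx,
\end{equation}
over $A\in SL(n)$ and $a_i\in\R^n$. It does not depend on $r_3$. Splitting the integrals at $|t_i|=\min\{\sqrt D,1\}$ shows that $\mathcal A\leq C\sqrt D$.

\section{Preliminary results}\label{sec_preliminary}

\begin{proposition}\label{res_triangle}
Every triangle with sides $\rho_1,\rho_2,\rho_3$ satisfies
\begin{equation}\label{eq_area}
\ar(\rho)\leq\ar(r)\prod(\rho_i/r_i)^{p_i}.
\end{equation}
For vectors $w_i$ in a Euclidean space, and $\mu=(\sum r_i^2/p_i)^{-1}$,
\begin{gather}
\sum p_i|w_i|^2-\Big|\sum p_i\,w_i\otimes v_i\Big|^2=\mu\,|r_1w_1+r_2w_2-r_3w_3|^2,\label{eq_frame}\\
\big|r_1w_1\otimes v_1^{\otimes m}+r_2w_2\otimes v_2^{\otimes m}-r_3w_3\otimes v_3^{\otimes m}\big|^2\geq c\sum|w_i|^2\qquad(m\geq2).\label{eq_tensor}
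\end{gather}
\end{proposition}

\begin{proof}
A linear map $A$ of the plane multiplies the sides by $|Av_i|$ and the area by $|\det A|$. Differentiating at the identity gives $\sum p_i\,v_i\otimes v_i=\mathrm{Id}$. By concavity of the logarithm,
\[\sum p_i\log|Av_i|^2\geq\sum p_i\langle\log(A^TA)v_i,v_i\rangle=\log(\det A)^2,\]
which is \eqref{eq_area}. The $2\times3$ matrix with columns $\sqrt{p_i}v_i$ has orthonormal rows, and its kernel is spanned by $(r_1/\sqrt{p_1},r_2/\sqrt{p_2},-r_3/\sqrt{p_3})$. So \eqref{eq_frame} is the Pythagorean theorem. The $v_i$ are pairwise non-parallel, so the Gram matrix $((v_i\cdot v_j)^m)$ is positive definite for $m\geq2$. It tends to the identity as $m\to\infty$, and \eqref{eq_tensor} follows.
\end{proof}

Let $u\in S^{n-1}$, let $t=(t_1,t_2,t_3)$ and $\rho_i=r_ie^{t_i/n}$, and let $\xi$ be a uniform unit vector in $u^\perp$. If the $\rho_i$ form a triangle, there are unique unit vectors $u_1(t),u_2(t)$ in the plane of $u,\xi$ with $\rho_1u_1(t)+\rho_2u_2(t)=\rho_3u$ and $u_1(t)\cdot\xi>0$. Cylindrical coordinates around $u$ give
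\begin{equation}\label{eq_bipolar}
\int\Phi(x,\rho_3u-x)\,dx=\iint W(t)\,\E_\xi\,\Phi\big(\rho_1u_1(t),\rho_2u_2(t)\big)\,dt_1dt_2,
\end{equation}
where
\[W(t)=\frac{(n-1)\omega_{n-1}}{n^2}\,\frac{\rho_1^2\rho_2^2}{\rho_3}\Big(\frac{2\ar(\rho)}{\rho_3}\Big)^{n-3},\]
and $W=0$ if there is no triangle. From now on $u$ is also uniform, and we put $u_1=u_1(0)$, $u_2=u_2(0)$, $u_3=u$. Then $(u_1,u_2,u_3)$ is the image of $(v_1,v_2,v_3)$ under a uniformly random isometric embedding of $\R^2$ in $\R^n$.

Define $q_1(t)=\lambda^{-1}e^{-t}\int_{-\infty}^0W(t,t_2,0)\,dt_2$. By \eqref{eq_bipolar},
\[\E\,\one_{B_2}(r_3u-x)=\lambda\,q_1(t_1(x))/|B_1|.\]
Here and below, statements for the indices $1,2$ also hold with these indices exchanged.

\begin{proposition}\label{res_balls}
\begin{enumerate}
\item[(a)] $\lambda=(1+o(1))W(0)/(p_1p_2)=n^{O(1)}\omega_n(2\ar(r)/r_3)^n$.
\item[(b)] The differences $W(t)/W(0)-e^{p\cdot t-t_3}$, $\Gamma(t)/\lambda-e^{-\kappa t}$ and $q_1(t)-p_1e^{-(1-p_1)t}$ tend to $0$ in $C^2$ on bounded sets. Moreover $q_1(t)\leq(1+o(1))p_1e^{-(1-\tilde p_1)t}$ for all $t$.
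\item[(c)] $\mathcal R_\lambda(B_1,B_2)=(1+o(1))\lambda|B_3|\,\kappa/p_3$.
\item[(d)] For $0<\eta\leq1$ and $x\neq0$,
\[\E\,\one_{S_2(\eta)}(r_3u-x)\leq C\eta\lambda\,e^{-(1-\tilde p_1)t_1(x)}/|B_1|.\]
\item[(e)] $T(A_1,A_2,A_3)\leq C\lambda|B_3|\prod|A_i|_i^{\tilde p_i}$ for all sets of finite measure.
\end{enumerate}
\end{proposition}

\begin{proof}
Inequality \eqref{eq_area} gives the global bound
\begin{equation}\label{eq_W}
W(t)\leq W(0)\,e^{\tilde p\cdot t-t_3}.
\end{equation}
The limit of $W/W(0)$ follows from Taylor's formula for $\log\ar(\rho)$. By Heron's formula, $\ar(\rho)^2$ is a polynomial in the $\rho_i^2$. Hence, if $t_1,t_2$ are bounded above and $t_3$ is bounded, \eqref{eq_area} bounds the derivatives of $W$ of order at most two by a constant times $W(0)e^{c(t_1+t_2)}$. Since $\Gamma(t_3)=\iint_{t_1,t_2\leq0}W$, parts (a) and (b) follow by dominated convergence. So does (c), because $\mathcal R_\lambda(B_1,B_2)=|B_3|\int_{-\infty}^0(\Gamma(t)-\lambda)e^tdt$.

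The left side of (d) equals $|B_1|^{-1}e^{-t_1}\int_{-\eta}^\eta W(t_1,t_2,0)\,dt_2$, so \eqref{eq_W} applies. For (e), the Riesz inequality reduces to $A_i=B_i(\eta_i)$. In that case $T=|B_3|\int_{\{t_i\leq\eta_i\}}W(t)e^{t_3}dt$, and we use \eqref{eq_W} again.
\end{proof}

The second variation of our problem will be the quadratic form
\[Q(f)=\E\Big(\sum p_if_i(u_i)\Big)^2-\sum p_i\|f_i\|^2,\qquad f_1,f_2,f_3\in L^2(\sigma).\]

\begin{proposition}\label{res_spectral}
If $(w,w')$ is a rotation invariant pair of unit vectors with $w\cdot w'=x$, then
\begin{equation}\label{eq_mehler}
\E f(w)f'(w')=\sum_kx^k\langle\pi_kf,\pi_kf'\rangle+o(1)\|f\|\|f'\|,
\end{equation}
uniformly for $x$ in compact subsets of $(-1,1)$. Moreover,
\[Q(f)\leq-c\sum_{i=1}^3\|f_i\|^2+C\Big(\|\pi_2(f_1+f_2)\|^2+\sum_{i=1}^2\big(\|\pi_0f_i\|^2+\|\pi_1f_i\|^2\big)\Big).\]
\end{proposition}

\begin{proof}
By the Funk--Hecke theorem and Laplace's formula, the exact multiplier in \eqref{eq_mehler} is $\E(x+\mathrm i\sqrt{1-x^2}\,\xi_1)^k$, where $\xi_1$ is a coordinate of a uniform point of $S^{n-2}$. The powers $z^k$ are bounded on the unit disc and equicontinuous on its compact subsets, and $\xi_1\to0$ in probability. This proves \eqref{eq_mehler}.

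Up to $o(1)\sum\|f_i\|^2$, the form $Q$ therefore acts on the coefficients $y\in\R^3$ of each harmonic of degree $k$ by
\[Q_k(y)=\Big|\sum p_iy_iv_i^{\otimes k}\Big|^2-\sum p_iy_i^2.\]
For $k\geq3$, \eqref{eq_frame} and \eqref{eq_tensor} give $Q_k(y)\leq-c|y|^2$. By \eqref{eq_frame}, $Q_2\leq0$, with equality only if $y_1=y_2=y_3$. So $Q_2$ is negative definite on $\{y_1+y_2=0\}$. For $k=0,1$, the form $Q_k$ is negative definite on $\{y_1=y_2=0\}$, since $p_3<1$. To finish, note that a form which is negative definite on a subspace $V$ is at most $-c|y|^2+C\operatorname{dist}(y,V)^2$.
\end{proof}

\section{Second-order expansion near the ellipsoids}\label{sec_local}

\begin{proposition}\label{res_local}
There is $\varepsilon_0>0$, depending only on $\mathcal T$, such that if $n$ is large and $D=D(K_1,K_2)\leq\varepsilon_0$, then $|K_3|_3\leq1-cD$.
\end{proposition}

\begin{proof}
In any nearly optimal position in \eqref{eq_D}, the body $K_i$ covers more than half of $B_i$. This confines $(A,a_1,a_2)$ to a compact set, so the infimum is attained. We place the bodies in an optimal position, and we may assume $D>0$. The origin is interior to $K_i$. Write its radial function as $r_ie^{\phi_i/n}$, and put $h_i=\one_{K_i}-\one_{B_i}$.

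Let $\tau=D^\beta$, where $\beta>0$ is small enough in terms of $\mathcal T$. For $i=1,2$, let $f_i$ be $\phi_i$ truncated to $[-\tau,\tau]$. In this proof $o(1)$ tends to zero as $n\to\infty$ and $D\to0$.

Put $E_i(\eta)=(K_i\triangle B_i)\setminus S_i(\eta)$. For $i=1,2$ and $0<\eta\leq1$,
\begin{equation}\label{eq_basic}
|E_i(\eta)|_i\leq\frac D\eta,\qquad\sigma(|\phi_i|>\eta)\leq\frac{CD}{\eta^2},\qquad\frac1{|B_i|}\int_{E_i(\eta)}e^{-(1-\tilde p_i)t_i}dx\leq\frac{CD}\eta.
\end{equation}
The last bound follows from the first, because $E_i(\eta)$ meets each ray in an interval with an endpoint at $t_i=\pm\eta$. If $D'$ is the contribution of the sets $E_i(\tau)$ to \eqref{eq_D}, then
\begin{equation}\label{eq_split}
D=D'+(\tfrac12+o(1))(\|f_1\|^2+\|f_2\|^2).
\end{equation}

\emph{Step 1: the harmonics of low degree.} We claim that
\begin{equation}\label{eq_low}
\|\pi_2(f_1+f_2)\|^2+\sum_{i=1}^2\big(\|\pi_0f_i\|^2+\|\pi_1f_i\|^2\big)=o(D).
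\end{equation}
The volume constraint $\int e^{\phi_i}d\sigma=1$ gives $\|\pi_0f_i\|\leq CD/\tau$.

Let $\chi$ be truncation to $[-1,1]$. The $i$-th term of \eqref{eq_D} is $|B_i|^{-1}\int_{AK_i+a_i}\chi(t_i(x))dx$ plus a constant. Differentiating in $a_i$ and $A$ at the minimum, and using polar coordinates, we find
\[\pi_1e^{(1-1/n)\chi(\phi_i)}=0,\qquad\pi_2\big(e^{\chi(\phi_1)}+e^{\chi(\phi_2)}\big)=0.\]
For $\frac12\leq b\leq1$ we have $(e^{b\chi(\phi_i)}-1)/b=f_i+O(\tau|f_i|+\one_{|\phi_i|>\tau})$. Harmonics of degree at most two satisfy $\|Y\|_{L^4}\leq3\|Y\|$, by homogeneity and Gaussian hypercontractivity. So $\pi_1,\pi_2$ map $L^{4/3}$ to $L^2$ with norm at most $3$. The remaining norms in \eqref{eq_low} are thus at most $C\tau\sqrt D+C(D/\tau^2)^{3/4}=o(\sqrt D)$.

\emph{Step 2: $K_3$ is close to $B_3$.} Let $\eta$ be small. By Proposition \ref{res_balls}(b), for $\eta'$ equal to a small constant times $\eta$ we have
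\[e^{\eta'}\Gamma(\eta-\eta')\leq(1-c\eta)\lambda,\qquad e^{-\eta'}\Gamma(\eta'-\eta)\geq(1+c\eta)\lambda.\]
Put $\Theta=\one_{E_1(\eta')}*\one_{K_2\cup B_2(1)}+\one_{K_1\cup B_1(1)}*\one_{E_2(\eta')}$. The inclusions $B_i(-\eta')\setminus E_i(\eta')\subset K_i\subset B_i(\eta')\cup E_i(\eta')$ give
\[e^{-\eta'}\Gamma(t_3+\eta')-\Theta\leq F\leq e^{\eta'}\Gamma(t_3-\eta')+\Theta.\]
Hence $\Theta\geq c\eta\lambda$ on $E_3(\eta)$. Integrating over this set and using Proposition \ref{res_balls}(e),
\[\eta\,|E_3(\eta)|_3^{1-\tilde p_3}\leq C\sum_{i=1}^2(D/\eta)^{\tilde p_i}.\]
Since $1-\tilde p_3=\tilde p_1+\tilde p_2-1\leq\tilde p_i-c$, we obtain $|E_3(\eta)|_3\leq C\eta^{-C}D^{1+c}$.

Take $\eta=\tau^2/2$. The origin is then interior to the convex set $K_3$. Write its radial function as $r_3e^{\phi_3/n}$, and let $f_3$ be $\phi_3$ truncated to $[-\tau^2,\tau^2]$. As $\beta$ is small,
\begin{equation}\label{eq_K3}
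\sigma(|\phi_3|>\tau^2)=o(D),\qquad|K_3|_3\leq\int e^{f_3}d\sigma+o(D).
\end{equation}
Let $z=z(u)=r_3e^{f_3(u)/n}u$. This point lies in $K_3$ unless $\phi_3(u)<-\tau^2$, so
\begin{equation}\label{eq_start}
\E\big[e^{f_3}(F(z)-\lambda)\big]\geq-\lambda\,o(D).
\end{equation}
We shall expand the left side using
\[F(z)=\Gamma(f_3)+h_1*\one_{B_2}(z)+\one_{B_1}*h_2(z)+h_1*h_2(z).\]
Inside expectations $f_i$ stands for $f_i(u_i)$. A quantity is called \emph{negligible} if it is $o(1)\lambda(D+\|f_3\|^2)$.

With $\kappa_n=-\Gamma'(0)/\lambda=\kappa+o(1)$, Taylor's formula gives, up to a negligible error,
\begin{equation}\label{eq_gamma}
\E\big[e^{f_3}(\Gamma(f_3)-\lambda)\big]=-\lambda\kappa_n\,\E(e^{f_3}-1)-\tfrac\lambda2p_3(1-p_3)\|f_3\|^2.
\end{equation}

\emph{Step 3: the linear terms.} By the volume constraint,
\[\E\,h_1*\one_{B_2}(r_3u)=\lambda\int\!\!\int_0^{\phi_1}(q_1(t)-q_1(0))e^t\,dt\,d\sigma.\]
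The inner integral from $0$ to $f_1$ is $-(\frac12p_1(1-p_1)+o(1))f_1^2$. For fixed $M$ and large $n$, Proposition \ref{res_balls}(b) shows that
\[\operatorname{sgn}(t)(q_1(t)-q_1(0))\leq-c\min\{|t|,1\}\qquad(t\geq-M),\]
with $c$ independent of $M$. Since $q_1\geq0$, the range $t<-M$ contributes at most $Ce^{-M}$. It occurs only on rays where $[-1,-\tau]$ already contributes at most $-c$, so it is absorbed for a large constant $M$. Therefore, up to a negligible error,
\begin{equation}\label{eq_linear}
\E\big[(h_1*\one_{B_2}+\one_{B_1}*h_2)(r_3u)\big]\leq-\frac\lambda2\sum_{i=1}^2p_i(1-p_i)\|f_i\|^2-c\lambda D'.
\end{equation}
What remains of \eqref{eq_start} is the sum of
\begin{gather*}
\mathrm I=\E\big[(e^{f_3}-1)\,h_1*\one_{B_2}(r_3u)\big],\qquad
\mathrm{II}=\E\big[e^{f_3}\big(h_1*\one_{B_2}(z)-h_1*\one_{B_2}(r_3u)\big)\big],\\
\mathrm{III}=\E\big[e^{f_3}\,h_1*h_2(z)\big],
\end{gather*}
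and of the analogues of $\mathrm I$ and $\mathrm{II}$ for $h_2$.

\emph{Step 4: removing the large parts.} We show that replacing $h_i$ by $h_i\one_{S_i(\tau)}$ changes these terms negligibly. The part removed has absolute value $\one_{E_i(\tau)}$.

For $\mathrm I$, the change is at most $C\tau^2\lambda D/\tau$, by \eqref{eq_basic} and the bound on $q_1$. Since $|z-r_3u|\leq C\tau^2/n$, the change in $\mathrm{II}$ is at most
\begin{equation}\label{eq_lune}
C\,\E\,\one_{E_1(\tau)}*\one_{S_2(C\tau^2)}(r_3u)\leq C\tau^2\lambda D/\tau,
\end{equation}
by Proposition \ref{res_balls}(d) and \eqref{eq_basic}.

For $\mathrm{III}$, put $\eta=\tau^2$ and use $|h_i|\leq\one_{S_i(\eta)}+\one_{E_i(\eta)}$. The terms containing $S_i(\eta)$ are bounded as in \eqref{eq_lune}. It remains to estimate $\E\,\one_{E_1(\eta)}*\one_{E_2(\eta)}(z)$. As $K_i$ is star-shaped, for $0\leq b\leq\eta/2$,
\[e^{b/n}E_i(\eta)\subset\tilde E_i:=\big(e^{\eta/(2n)}K_i\setminus B_i(\eta)\big)\cup\big(B_i(-\eta/2)\setminus K_i\big),\]
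and $|\tilde E_i|_i\leq CD/\eta$. Thus $\one_{E_1(\eta)}*\one_{E_2(\eta)}(z)\leq\one_{\tilde E_1}*\one_{\tilde E_2}(e^{b/n}z)$. Averaging over $b$ and $u$ gives the bound
\[\frac C{\eta|B_3|}\,T(\tilde E_1,\tilde E_2,B_3(1))\leq\frac{C\lambda}\eta\Big(\frac D\eta\Big)^{\tilde p_1+\tilde p_2}.\]
This is negligible because $\tilde p_1+\tilde p_2\geq1+c$.

From now on $h_i$ denotes the truncated function. With $\theta(t,a)=\one_{t\leq a}-\one_{t\leq0}$, it is given by $h_i(r_ie^{t/n}w)=\theta(t,f_i(w))$.

\emph{Step 5: the bilinear terms.} In $\mathrm I$, write the variable of integration as $x=r_1e^{t/n}w$, and replace $\one_{B_2}(r_3u-x)$ by $\one_{B_2}(r_3u-r_1w)$. These differ only if $r_3u-r_1w\in S_2(C|t|)$. By Proposition \ref{res_balls}(d), the error is at most $C\tau^2\lambda\|f_1\|^2$. The new expression is
\[\int_{-\infty}^0W(0,t_2,0)\;\E\big[(e^{f_1(u_1(0,t_2,0))}-1)(e^{f_3(u)}-1)\big]\,dt_2.\]
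For fixed $t_2$, the angle between $u_1(0,t_2,0)$ and $u$ is $\alpha_2+o(1)$. So \eqref{eq_mehler}, \eqref{eq_W} and dominated convergence give, up to a negligible error,
\begin{equation}\label{eq_I}
\mathrm I=\lambda p_1\E f_1f_3.
\end{equation}

For the other terms we use convexity. Let $u_i^\perp$ be $u_i$ rotated by a right angle in the plane of $u,\xi$. Call $(u,\xi)$ \emph{good} if, for $i=1,2$, we have $|\phi_i|\leq1$ in the three directions $u_i+yu_i^\perp$ with $y\in\{0,\pm n^{-1/2}\}$. Each direction is uniformly distributed, so bad pairs have probability at most $CD$.

For a good pair, the gauge of $K_i/r_i$ at $u_i+yu_i^\perp$ is a convex function of $y$ that equals $1+O(1/n)$ at these three points. It is therefore $1+O(1/n)$ and $Cn^{-1/2}$-Lipschitz for $|y|\leq n^{-1/2}/2$. So $\phi_i$ is $C\sqrt n$-Lipschitz on the corresponding arc. Since $|u_i(t)-u_i|\leq C|t|/n$ for $|t|\leq3$,
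\begin{equation}\label{eq_slope}
|f_i(u_i(t))-f_i(u_i)|\leq Cn^{-1/2}|t|\qquad(|t|\leq3).
\end{equation}

By \eqref{eq_bipolar},
\[h_1*h_2(z)=\E_\xi\iint W(t)\,\theta\big(t_1,f_1(u_1(t))\big)\,\theta\big(t_2,f_2(u_2(t))\big)\,dt_1dt_2,\qquad t_3=f_3(u).\]
Let $m=\sum_{i=1}^3|f_i(u_i)|$. For a good pair, \eqref{eq_slope} shows that the integrand vanishes unless $|t|\leq Cm$. It also shows that $\theta(t_i,f_i(u_i(t)))=\theta(t_i,f_i(u_i))$ unless $|t_i-f_i(u_i)|\leq Cn^{-1/2}m$. The double integral is therefore
\[W(0)\big(f_1(u_1)f_2(u_2)+o(1)m^2\big).\]
For a bad pair, both the double integral and $W(0)f_1f_2$ are $O(\lambda\tau^2)$, so bad pairs contribute $O(\lambda\tau^2D)$. Up to a negligible error,
\begin{equation}\label{eq_III}
\mathrm{III}=\lambda p_1p_2\,\E f_1f_2.
\end{equation}

For $\mathrm{II}$, apply \eqref{eq_bipolar} with $t_3=0$, and put $x_2=\rho_2u_2(t)$. The second factor of the integrand is now $\one_{B_2}(x_2+z-r_3u)-\one_{B_2}(x_2)$. It vanishes unless $|t_2|\leq C|f_3|$. In that range, since $u_2\cdot u=\cos\alpha_1$,
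\[t_2(x_2+z-r_3u)=t_2+bf_3+O(|f_3|/n),\qquad b=\frac{r_3\cos\alpha_1}{r_2}.\]
So this factor is $\theta(t_2,-bf_3+O(|f_3|/n))$, and the argument for $\mathrm{III}$ applies with $-bf_3$ in place of $f_2$. The law of sines gives $p_2b=\cot\alpha_1\cot\alpha_2=\kappa$. Up to a negligible error,
\begin{equation}\label{eq_II}
\mathrm{II}=-\lambda p_1\kappa\,\E f_1f_3,\qquad\text{and so}\qquad\mathrm I+\mathrm{II}=\lambda p_1p_3\,\E f_1f_3.
\end{equation}

\emph{Step 6: conclusion.} Inserting \eqref{eq_gamma}, \eqref{eq_linear}, \eqref{eq_III} and \eqref{eq_II} into \eqref{eq_start} yields
\[\kappa_n\,\E(e^{f_3}-1)\leq\tfrac12Q(f)-cD'+o(1)(D+\|f_3\|^2).\]
By Proposition \ref{res_spectral}, \eqref{eq_low} and \eqref{eq_split}, the right side is at most $-cD$. Now \eqref{eq_K3} gives the result.
\end{proof}

\section{Bodies far from the ellipsoids}\label{sec_global}

We first integrate Proposition \ref{res_local} and extend the result along a flow.

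\begin{proposition}\label{res_gap}
There is $\varepsilon_1\in(0,\varepsilon_0]$, depending only on $\mathcal T$, such that for large $n$,
\[D(K_1,K_2)\geq\varepsilon_1\quad\Longrightarrow\quad\mathcal R_\lambda(K_1,K_2)\leq(1-c)\mathcal R_\lambda(B_1,B_2).\]
\end{proposition}

\begin{proof}
Let $\varepsilon_1\leq\varepsilon_0$ be admissible in Proposition \ref{res_local} for a compact neighborhood of $\mathcal T$. Suppose first that $D=\varepsilon_1$. Each level $\lambda'\in[\lambda,2\lambda]$ is $\Gamma(t)$ for some $t\in[-C,0]$. Applying Proposition \ref{res_local} to the triangle $(r_1,r_2,r_3e^{t/n})$ gives
\[|\{F\geq\lambda'\}|\leq|\{\one_{B_1}*\one_{B_2}\geq\lambda'\}|-c|B_3|.\]
Integrate over $\lambda'$, and add the Riesz inequality for $\mathcal R_{2\lambda}$. By Proposition \ref{res_balls}(c), this proves the claim.

In general we may assume $\mathcal R_\lambda>0$, so that $K_3$ is a convex body. Fix a direction. In each of $K_1,K_2,K_3$, slide the chords in that direction so that the heights of their midpoints are multiplied by $b$, with $b$ going from $1$ to $0$. This preserves convexity and volume, and it ends at the Steiner symmetrals. For three intervals of given lengths with centers $m_i$, the integral $T$ is a non-increasing function of $|m_1+m_2-m_3|$. By Fubini's theorem, $T(K_1,K_2,K_3)$ does not decrease during the motion. Hence $\mathcal R_\lambda$ never falls below its initial value.

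Finitely many symmetrizations bring $K_1$ arbitrarily close to $B_1$ \cite[Section 10.3]{Schn}. Further ones bring $K_2$ close to $B_2$ without increasing $|K_1\triangle B_1|$. The quantity $D$ is continuous with respect to the volume of symmetric differences. So the resulting path passes through a pair with $D=\varepsilon_1$, to which the first case applies.
\end{proof}

It remains to show that $|K_3|_3\geq1-o(1)$ forces near equality in the Riesz inequality. This is not automatic: the volume of $\{F\geq\lambda'\}$ could drop abruptly just above $\lambda'=\lambda$. We exclude this by an entropy argument.

Let $H$ denote differential entropy, $I$ Fisher information, and $\gamma_n$ the standard Gaussian measure. Let $G$ be an $n\times2$ matrix of independent standard Gaussians. We need Klartag's theorem \cite{Kl}: a log-concave random vector $X$ in $\R^n$ with covariance at most the identity satisfies
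\begin{equation}\label{eq_poincare}
\operatorname{Var}f(X)\leq C\log n\;\E|\nabla f(X)|^2.
\end{equation}
The logarithm has recently been removed \cite{BKL}, but \eqref{eq_poincare} is enough for us.

\begin{proposition}\label{res_entropy}
Suppose that $|K_3|_3\geq1/2$. After applying one map in $SL(n)$ to both bodies and translating each, there is $\zeta=(1+o(1))\sqrt n$ such that
\[\gamma_n(\zeta K_i/r_i)\geq e^{-o(n)},\qquad i=1,2.\]
\end{proposition}

\begin{proof}
\emph{Step 1: the entropy deficit.} Let $Z$ be a log-concave random $n\times2$ matrix with compact support and a density. Put $X_i=Zv_i$ and
\[\df(Z)=\sum p_iH(X_i)-H(Z).\]
This is invariant under affine maps of $\R^n$. Let $Z^s=Z+\sqrt sG$ and $X_i^s=Z^sv_i$. Let $\psi$ and $\psi_i$ be minus the logarithmic gradients of their densities, evaluated at $Z^s$ and $X_i^s$ when no argument is shown. Then $\psi_i=\E[\psi v_i\mid X_i^s]$. With $R_s=r_1\psi_1+r_2\psi_2-r_3\psi_3$, identity \eqref{eq_frame} gives
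\[\sum p_iI(X_i^s)=\E\Big\langle\psi,\sum p_i\psi_i\otimes v_i\Big\rangle\leq\tfrac12I(Z^s)+\tfrac12\sum p_iI(X_i^s)-\tfrac\mu2\E|R_s|^2.\]
Along the heat flow $dH/ds=I/2$, and $\df(Z^s)\to0$ as $s\to\infty$. Hence, in every dimension,
\begin{equation}\label{eq_deficit}
\df(Z)\geq\frac\mu2\int_0^\infty\E|R_s|^2ds\geq0.
\end{equation}

Now choose $Z$ so that $(r_1X_1,r_2X_2)$ is uniform on the convex set
\[\{(x_1,x_2)\in K_1\times K_2:x_1+x_2\in K_3\}.\]
This set has volume $T(K_1,K_2,K_3)\geq\lambda|K_3|$. Proposition \ref{res_balls}(e) then gives $|K_3|_3\leq C$, so $H(X_i)\leq\log\omega_n+C$ for $i=1,2,3$. The map $Z\mapsto(r_1X_1,r_2X_2)$ has Jacobian $(2\ar(r))^n$. So $H(Z)\geq2\log\omega_n-C\log n$ by Proposition \ref{res_balls}(a). It follows that $\df(Z)\leq C\log n$, and by \eqref{eq_deficit} that $H(X_i)=\log\omega_n+O(\log n)$.

Center $Z$, and apply a linear map $A$ of $\R^n$, with positive determinant, so that the covariances $\Sigma_i$ of the $X_i$ satisfy $\sum p_i\Sigma_i=2\,\mathrm{Id}$. For $i=1,2$, let $L_i$ be the corresponding affine image of $K_i/r_i$. Then
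\begin{equation}\label{eq_Li}
X_i\in L_i,\qquad H(X_i)=\log|L_i|+O(\log n),\qquad|L_i|=\omega_n\det A.
\end{equation}

\emph{Step 2: $L_i$ contains a small ball.} Fix a unit vector $e$, and let $Z'=e^TZ$. Apply \eqref{eq_deficit} to the conditional law of the remaining $n-1$ rows given $Z'$. The chain rule, and the fact that conditioning reduces entropy, give $\df(Z')\leq\df(Z)$.

Let $\sigma_j$ be the standard deviation of $X_j\cdot e$. All three are at most $C$. At least two are at least $c$, because $\sum p_j\sigma_j^2=2$ and $r_1X_1+r_2X_2=r_3X_3$. By log-concavity, $H(X_j\cdot e)=\log\sigma_j+O(1)$. Also $H(Z')\leq H(X_j\cdot e)+H(X_k\cdot e)+C$ for $j\neq k$. If $\sigma_j$ is the smallest, we get
\[(1-p_j)\log(1/\sigma_j)\leq\df(Z')+C\leq C\log n.\]
Consequently $\E(X_i\cdot e)_+\geq c\sigma_i\geq n^{-C}$ for every $e$. Thus $L_i\supset n^{-C}\B$.

\emph{Step 3: the functions $\psi_i$ are almost linear.} By \eqref{eq_deficit}, there is $s\in[n^{-1/4},2n^{-1/4}]$ with $J:=\E|R_s|^2\leq Cn^{1/4}\log n$. Put $a_i(x)=\E\psi_i(x+\sqrt sGv_i)$. Conditionally on $Z$, expand in Hermite polynomials of $G$. The component of degree $m$ of $\psi_i$ has squared norm $\frac{s^m}{m!}|\nabla^ma_i(X_i)|^2$. For $R_s$ we get, with signs $+,+,-$,
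\[J=\sum_{m\geq0}\frac{s^m}{m!}\,\E\Big|\sum_i\pm r_i\nabla^ma_i(X_i)\otimes v_i^{\otimes m}\Big|^2.\]
Let $A_i=\E\nabla a_i(X_i)=\E\nabla\psi_i$, so that $\tr A_i=I(X_i^s)$. The term $m=1$, with Jensen's inequality, and the terms $m\geq2$, with \eqref{eq_tensor}, give
\[|A_i-A_j|^2\leq CJ/s,\qquad\sum_{m\geq2}\frac{s^m}{m!}\E|\nabla^ma_i(X_i)|^2\leq CJ.\]
We have $\E a_i(X_i)=0$ and $\Sigma_i\leq C\,\mathrm{Id}$. Two applications of \eqref{eq_poincare} yield
\[\E|\nabla a_i(X_i)-A_i|^2\leq CJs^{-2}\log n,\qquad\E|a_i(X_i)-A_iX_i|^2\leq CJs^{-2}\log^2n.\]
Adding up the Hermite components,
\[\E|\psi_i-A_iX_i^s|^2\leq CJs^{-2}\log^2n\leq Cn^{3/4}\log^3n=o(n).\]

Since $\E\,\psi_i\otimes X_i^s=\mathrm{Id}$ and $X_i^s$ has bounded covariance, this implies
\[|\mathrm{Id}-A_i(\Sigma_i+s\,\mathrm{Id})|=o(\sqrt n).\]
We may replace $A_i$ by $A_1$ here. Averaging with weights $p_i/2$ gives $|\mathrm{Id}-(1+s)A_1|=o(\sqrt n)$. Hence $|A_i-\mathrm{Id}|$ and $|\Sigma_i-\mathrm{Id}|$ are $o(\sqrt n)$, and
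\begin{equation}\label{eq_traces}
I(X_i^s)=n+o(n),\qquad\tr\Sigma_i=n+o(n).
\end{equation}
Stam's inequality $H\geq\frac n2\log(2\pi en/I)$ \cite{St} now gives $H(X_i^s)\geq\frac n2\log(2\pi e)-o(n)$.

\emph{Step 4: back to time zero.} At any time $s'$, log-concavity gives $0\leq\nabla\psi_i\leq\mathrm{Id}/s'$. Therefore
\[\frac d{ds'}I(X_i^{s'})=-\E|\nabla\psi_i|^2\geq-I(X_i^{s'})/s',\]
and $s'I(X_i^{s'})$ is non-decreasing. For $s'=n^{-M}$, with $M$ a large constant, we obtain
\[H(X_i^s)-H(X_i^{s'})\leq\tfrac12\,sI(X_i^s)\log(s/s')=o(n).\]
By Step 2, the gauge of $L_i$ satisfies $\E\|X_i^{s'}\|_{L_i}\leq1+o(1)$ if $M$ is large. Gibbs' inequality, for the density proportional to $e^{-n\|x\|_{L_i}}$, gives
\[H(X_i^{s'})\leq n\,\E\|X_i^{s'}\|_{L_i}+\log(n!\,n^{-n}|L_i|)\leq\log|L_i|+o(n).\]
So $\log|L_i|\geq\frac n2\log(2\pi e)-o(n)$. By \eqref{eq_traces}, $H(X_i)\leq\frac n2\log(2\pi e)+o(n)$. In view of \eqref{eq_Li}, both $H(X_i)$ and $\log|L_i|$ equal $\frac n2\log(2\pi e)+o(n)$.

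In particular $\zeta=(\det A)^{1/n}=(1+o(1))\sqrt n$. Since $X_i\in L_i$, the number $-\log\gamma_n(L_i)$ is at most the relative entropy of $X_i$ with respect to $\gamma_n$. This relative entropy is $\frac n2\log(2\pi)+\frac12\tr\Sigma_i-H(X_i)=o(n)$.
\end{proof}

The next step uses Borell's reverse hypercontractive inequality \cite{Bo}. If $G_1,G_2$ are jointly Gaussian standard vectors in $\R^n$ with cross-covariance $x\,\mathrm{Id}$, where $|x|<1$, then
\begin{equation}\label{eq_borell}
\mathbb P(G_1\in L_1,\ G_2\in L_2)\geq\big(\gamma_n(L_1)\gamma_n(L_2)\big)^{1/(1-|x|)}.
\end{equation}

\begin{proposition}\label{res_near_equality}
Along any sequence with $n\to\infty$ and $|K_3|_3\geq1-o(1)$,
\[\mathcal R_\lambda(K_1,K_2)\geq(1-o(1))\mathcal R_\lambda(B_1,B_2).\]
\end{proposition}

\begin{proof}
We may assume that the triangles converge, and that the bodies are in the position of Proposition \ref{res_entropy}. By the Brunn--Minkowski inequality and the log-concavity of $F$, the function
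\[m(\ell)=\log|\{F\geq\lambda e^\ell\}|_3\]
is concave, and by hypothesis $m(0)\geq-o(1)$. We shall bound $m$ from below at a point of order $n$.

Fix a small $\varepsilon>0$. Use primes for the objects attached to the acute triangle $r'=(r_1,r_2,r_3e^{-\varepsilon})$. The random points $x_i=r_iGv_i'/\zeta$, $i=1,2$, satisfy $x_1+x_2=r_3'Gv_3'/\zeta$. By \eqref{eq_borell}, $(x_1,x_2)\in K_1\times K_2$ with probability at least $e^{-o(n)}$.

Let $\eta\to0$ slowly enough. By Gaussian concentration, the same lower bound holds if we also require $|G|^2\geq2n(1-\eta)$ and $|Gv_3'|^2\leq n(1+\eta)$. On that event the density of $(x_1,x_2)$ is at most
\[e^{o(n)}(2\pi e)^{-n}\big(\zeta^2/(2\ar(r'))\big)^n=e^{o(n)}/(\lambda'|B_3'|),\]
by Proposition \ref{res_balls}(a). Therefore
\[\int_{(1+o(1))B_3'}F\geq e^{-o(n)}\lambda'|B_3'|.\]
If $\eta'\to0$ slowly enough, the points where $F<\lambda'e^{-\eta'n}$ contribute at most half of this lower bound. Proposition \ref{res_balls}(e), for the triangle $r'$, then gives
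\[|\{F\geq\lambda'e^{-\eta'n}\}|\geq e^{-o(n)}|B_3'|.\]
By Proposition \ref{res_balls}(a), this means that $m(\ell')\geq-\varepsilon n-o(n)$ at a point $\ell'=(\kappa\varepsilon+O(\varepsilon^2)+o(1))n$.

Use concavity between $0$ and $\ell'$, let $n\to\infty$, and then let $\varepsilon\to0$. For each fixed $\ell\geq0$ we obtain $m(\ell)\geq-\ell/\kappa-o(1)$. By Fatou's lemma,
\[\frac{\mathcal R_\lambda(K_1,K_2)}{\lambda|B_3|}=\int_0^\infty e^{m(\ell)+\ell}d\ell\geq\frac\kappa{1-\kappa}-o(1).\]
Proposition \ref{res_balls}(c) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{res_pointwise}]
If $D\leq\varepsilon_1$, apply Proposition \ref{res_local} and the bound $\mathcal A^2\leq CD$. For $D\geq\varepsilon_1$ we claim that $|K_3|_3\leq1-c$ when $n$ is large. Otherwise there would be a sequence of such pairs with $n\to\infty$ and $|K_3|_3\geq1-o(1)$. For it, Propositions \ref{res_gap} and \ref{res_near_equality} contradict each other. Since $\mathcal A\leq4$, the theorem follows.
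\end{proof}

\section{The maximal volume as $n\to\infty$}\label{sec_limit}

Write $C_\delta\B=s\B$, so that $|C_\delta B_K|=s^n|K|$, and put $b=\sqrt{1-s^2/4}$. The intersection of two unit balls at distance $s$ lies in a ball of radius $b$, and it contains a double cone over a disc of radius $b$. Thus
\begin{equation}\label{eq_lens}
\frac{2-s}n\,\omega_{n-1}b^{n-1}\leq\delta\omega_n\leq\omega_nb^n.
\end{equation}
For $\delta=d^n$ it follows that $s=2\sqrt{1-d^2}+o(1)$, uniformly for $d$ in compact subsets of $(0,1)$.

\begin{proof}[Proof of Theorem \ref{res_threshold}(a)]
For large $n$, the triples $(1,1,s)$ lie in a fixed compact set of acute triangles. Normalize $|K|=\omega_n$, and apply Theorem \ref{res_pointwise} to $K_1=K$ and $K_2=-K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{res_rate}]
For $d>1/\sqrt2$ use Theorem \ref{res_threshold}(a). For every $d$, the identity $\int g_K=|K|^2$ gives $|C_{d^n}K|\leq d^{-n}|K|$. If $d\leq1/2$, the concavity of $g_K^{1/n}$ on its support gives $C_{d^n}K\subset2(1-d)C_{2^{-n}}K$. Hence $|C_{d^n}K|\leq(4(1-d))^n|K|$. This proves the upper bounds.

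A simplex $\Delta$ satisfies $C_{d^n}\Delta=(1-d)(\Delta-\Delta)$ and $|\Delta-\Delta|=\binom{2n}n|\Delta|$; see \cite{AJV,Schn}. This settles $d\leq1/2$. In particular the rate $1/d$ is attained by simplices at $d=1/2$, and by balls at $d=1/\sqrt2$. For products,
\begin{equation}\label{eq_product}
C_{\delta\delta'}(K\times L)\supset C_\delta K\times C_{\delta'}L.
\end{equation}
For intermediate $d$, take the least $m$ with $2^{-m/2}2^{-(n-m)}\geq d^n$. By \eqref{eq_product}, the product of an $m$-dimensional ball and an $(n-m)$-dimensional simplex attains the rate $1/d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{res_threshold}(b)]
The cube $K=[0,1]^n$ has $g_K(x)=\prod(1-|x_j|)_+$. Put $a=\log(1/d)$. Then $2^{-n}|C_{d^n}K|$ is the probability that a sum of $n$ independent standard exponential variables is at most $an$. By Cram\'er's theorem, $|C_{d^n}K|^{1/n}$ tends to $2ae^{1-a}$ for $a\leq1$, and to $2$ for $a\geq1$. We compare this with the rate $2\sqrt{1-e^{-2a}}$ of the ball.

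For $a\geq1$ the cube clearly wins. For $1/2\leq a\leq1$ we need $(1+e^2a^2)e^{-2a}>1$. This holds at both endpoints. The derivative of the left side has the sign of the decreasing function $e^2a(1-a)-1$, so the minimum is at an endpoint.

At $a=1/2$ the cube has rate $1/d$. By \eqref{eq_product}, products of a cube and a ball attain the rate $1/d$ for all $d\in(e^{-1/2},2^{-1/2})$. In this range $1/d>2\sqrt{1-d^2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{res_large_delta}]
Normalize $|K|=\omega_n$, and put $\lambda=\delta\omega_n$ and $V(y)=|\{g_K\geq y\}|$. For a unit vector $u$, the value $g_K(\rho u)$ is the integral of $(l-\rho)_+$ over all lines parallel to $u$, where $l$ is the length of the chord. It is therefore convex in $\rho\geq0$. So the radial function of $\{g_K\geq y\}$ is convex in $y$, and by Minkowski's integral inequality so is $V^{1/n}$.

A supporting line at $\lambda$ gives $V(y)\geq V(\lambda)(1-a(y-\lambda))_+^n$ for some $a>0$. Hence, for $0<\eta<\lambda$,
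\begin{equation}\label{eq_support}
\int_{\lambda-\eta}^\infty V(y)\,dy\geq V(\lambda)\frac{(1+a\eta)^{n+1}}{(n+1)a}\geq\Big(1+\frac1n\Big)^n\eta\,V(\lambda).
\end{equation}
By \eqref{eq_average}, the left side is at most its value for the ball.

By \eqref{eq_lens}, $s^2\leq8\log(1/\delta)/n\leq1$. Let $\Gamma(t)=g_\B(\rho u)$, with $\rho=se^{t/n}$. Then
\[-\Gamma'(t)=\frac{\omega_{n-1}}n\,\rho\,(1-\rho^2/4)^{(n-1)/2}.\]
For $t\leq1$ and $n\geq7$, the logarithmic derivative of this function is at most $\varepsilon=1/n+s^2/2<3/4$ in absolute value. Take $\eta=\Gamma(0)-\Gamma(1)=|\Gamma'(0)|e^{O(\varepsilon)}$. For the ball, the left side of \eqref{eq_support} equals
\[|s\B|\int_{-\infty}^1|\Gamma'(t)|e^tdt=|s\B|\,|\Gamma'(0)|\,e^{1+O(\varepsilon)}.\]
Therefore $V(\lambda)\leq(1+C\varepsilon)|s\B|$, which is the assertion.
\end{proof}

\end{document}
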